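\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The Steklov spectrum of the $p$-Laplacian in the plane]{Countability of the Steklov spectrum of the $p$-Laplacian in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of all eigenvalues, variational or not, of the Steklov $p$-Laplacian on a bounded domain of $\R^2$, for every $1<p<\infty$. We prove that this closed set has Hausdorff dimension zero whenever the boundary is smooth, and that it is countable whenever the boundary is real analytic. In the analytic case, eigenvalues can accumulate only at an eigenvalue having an eigenfunction with a boundary or multiple critical point. As a consequence, the second eigenvalue of a simply connected analytic domain is isolated.
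\end{abstract}
\maketitle

\section{Introduction and statement of the main results}\label{intro}

Fix $1<p<\infty$ and a bounded domain $\Omega\subset\R^2$ with smooth (that is, $C^\infty$) boundary and outer unit normal $\nu$. We denote by $\Sigma_p(\Omega)$ the set of all $\sigma\in\R$ for which
\begin{equation}\label{pLap}
\begin{cases}
\Delta_pu=0\,, & {\rm in\ }\Omega,\\
|\nabla u|^{p-2}\frac{\partial u}{\partial\nu}=\sigma|u|^{p-2}u\,, & {\rm on\ }\partial\Omega,
\end{cases}
\end{equation}
has a non-zero solution, and we call it the {\it spectrum}. It contains the {\it variational eigenvalues}
$$
0=\sigma_{p,1}<\sigma_{p,2}\leq\sigma_{p,3}\leq\cdots\nearrow+\infty,
$$
defined in \eqref{minmax}. Provenzano \cite{provenzano} obtained geometric upper bounds for these numbers, and pointed out that for $p\neq2$ one does not know whether there are other eigenvalues. Our purpose is to determine how large the whole spectrum can be.

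This is an old question for the $p$-Laplacian, under any boundary condition. Fu\v c\'ik, Ne\v cas, J.~Sou\v cek and V.~Sou\v cek \cite{fnss} proved that certain nonlinear eigenvalue problems have countably many critical levels, by means of a Morse--Sard theorem for analytic functionals. Their hypotheses exclude the $p$-Laplacian, which is not uniformly elliptic where $\nabla u=0$ and whose lower order term is in general not smooth where $u=0$. In dimension at least two, the countability of the spectrum and the isolation of the second eigenvalue are recorded as open problems in \cite{fps}; see also \cite{bobkov}.

The min-max construction cannot be expected to settle these problems. Non-variational eigenvalues were found by Binding and Rynne \cite{binding} in the presence of a weight or a potential, and by Bobkov \cite{bobkov} for the Dirichlet problem on rectangles, with $p>2$ close to $2$. For a related problem with two different exponents, Brasco and Franzina \cite{brasco} gave an example of a non-discrete spectrum. On the positive side, Colbrook \cite{colbrook} proved that the full spectrum of the $p$-Laplacian on a finite graph is finite. For problem \eqref{pLap} with $p\ne2$ we know of no published result which prevents the spectrum from containing a half-line, even when $\Omega$ is a disk.

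Our main result holds for every exponent and needs no genericity or symmetry assumption on the domain.

\begin{thm}\label{main}
Let $1<p<\infty$ and let $\Omega$ be a bounded domain of $\R^2$.
\begin{enumerate}[i)]
\item If $\partial\Omega$ is smooth, then $\Sigma_p(\Omega)$ is a closed set of Hausdorff dimension zero.
\item If $\partial\Omega$ is real analytic, then $\Sigma_p(\Omega)$ is countable.
\end{enumerate}
\end{thm}

In the analytic case we can also say where the spectrum may fail to be discrete. Recall that an interior critical point of a non-constant planar $p$-harmonic function $u$ is isolated, and that $\nabla u$ has index $-N$ there for some $N\geq1$. We call $N$ its {\it multiplicity}.

\begin{thm}\label{isolated}
Let $1<p<\infty$ and let $\Omega$ be a bounded domain of $\R^2$ with real analytic boundary.
\begin{enumerate}[i)]
\item Every accumulation point of $\Sigma_p(\Omega)$ is a positive eigenvalue, and one of its eigenfunctions has a critical point on $\partial\Omega$ or an interior critical point of multiplicity at least two.
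\item If $\Omega$ is simply connected, then $\sigma_{p,2}$ is isolated in $\Sigma_p(\Omega)$.
\end{enumerate}
\end{thm}

\begin{rem}[On spectral gaps]
On a smooth domain, every interval contains a subinterval free of eigenvalues. On an analytic domain, Baire's theorem shows moreover that the isolated eigenvalues are dense in the spectrum. If the domain is also simply connected, there is a smallest eigenvalue above $\sigma_{p,2}$.
\end{rem}

\begin{rem}[On solvability]
By the nonlinear Fredholm alternative \cite{fnss}, if $\sigma\notin\Sigma_p(\Omega)$ then \eqref{pLap} remains solvable when an arbitrary $g\in L^{p/(p-1)}(\partial\Omega)$ is added to the right-hand side of the boundary condition. Theorem \ref{main} shows that this applies to almost every $\sigma$, and to all but countably many $\sigma$ if the boundary is analytic.
\end{rem}

\begin{rem}[On what remains open]
We do not prove that the spectrum of an analytic domain is discrete. This would require an analysis of the splitting of the critical points described in Theorem \ref{isolated}. Our arguments are two-dimensional, and they use that eigenfunctions are $p$-harmonic, so they do not cover the Dirichlet problem.
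\end{rem}

As in \cite{fnss}, the proof rests on a reduction to Sard's theorem in finite dimensions. The Rayleigh quotient is not smooth enough on $W^{1,p}(\Omega)$ for this. We show instead that an eigenfunction has finitely many singular points, and that at each of them it approaches a homogeneous $p$-harmonic function at a power rate. Once the positions and the leading terms of the singularities are taken as unknowns, the problem becomes smooth, or analytic, in a weighted space. Countably many such charts contain all eigenfunctions.

Several tools come from earlier work. The hodograph analysis of interior critical points is due to Aronsson \cite{aronsson} and to Iwaniec and Manfredi \cite{im}. The counting of critical points through boundary sign changes follows an idea used by Alessandrini and Magnanini \cite{am} for linear Steklov problems. The decay argument is modelled on that of Allard and Almgren \cite{aa} for integrable cones, and the weighted estimates on those of Kondrat'ev \cite{kondratiev}. For recent interior unique continuation results in the plane we refer to Mercuri \cite{mercuri}; here we need a statement at the boundary.

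Section \ref{pre} collects notation and preliminary results. Section \ref{singular} describes the singular points. Theorem \ref{main} is proved in Section \ref{proofs}, and Theorem \ref{isolated} in Section \ref{iso}.

\section{Preliminaries and notation}\label{pre}

We write $F(\xi)=|\xi|^{p-2}\xi$ and, for $\xi\ne0$, $A(\xi)=DF(\xi)$. We denote by $d\ell$ the length element, and we set $B_r=B(0,r)$. A function $u\in W^{1,p}(\Omega)$ solves \eqref{pLap} if
\begin{equation}\label{weak}
\int_\Omega F(\nabla u)\cdot\nabla\phi\,dx=\sigma\int_{\partial\Omega}|u|^{p-2}u\phi\,d\ell\,,\ \ \ \forall\phi\in W^{1,p}(\Omega).
\end{equation}
The eigenvalues are the critical values of
$$
\mathcal R_p(u):=\frac{\int_\Omega|\nabla u|^pdx}{\int_{\partial\Omega}|u|^pd\ell},
$$
and the variational ones are
\begin{equation}\label{minmax}
\sigma_{p,k}:=\inf_{E\in\Gamma_k}\max_{u\in E}\mathcal R_p(u),
\end{equation}
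where $\Gamma_k$ consists of the compact symmetric subsets of $\{u\in W^{1,p}(\Omega):\|u\|_{L^p(\partial\Omega)}=1\}$ of Krasnoselskii genus at least $k$.

By an {\it eigenpair} $(\sigma,u)$ we always mean a solution with $\sigma>0$ and $u\neq0$. Then $\int_{\partial\Omega}|u|^{p-2}u\,d\ell=0$, so $u$ changes sign on $\partial\Omega$. We use the following known facts.

\smallskip
(R1) Eigenfunctions are bounded, by Moser iteration (cf.\ \cite{le}), and belong to $C^{1,\beta}(\overline\Omega)$ for some $\beta>0$ \cite[Theorem 2]{lieberman}. Those with $\|u\|_{L^p(\partial\Omega)}=1$ and bounded eigenvalues are precompact in $C^1(\overline\Omega)$. In particular $\Sigma_p(\Omega)$ is closed and the boundary condition holds pointwise. The gradient estimates are local, so by scaling, for $a\in\partial\Omega$ and small $r$,
\begin{equation}\label{grad}
r\sup_{\Omega\cap B(a,r)}|\nabla u|+r^{1+\beta}[\nabla u]_{C^\beta(\Omega\cap B(a,r))}\leq C\sup_{\Omega\cap B(a,2r)}|u|.
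\end{equation}
Here $C$ and $\beta$ depend only on $p$, $\Omega$ and an upper bound for $\sigma$. The analogous interior estimate holds for all $p$-harmonic functions.

\smallskip
(R2) The {\it singular set} of an eigenfunction is
$$
S(u):=\{x\in\Omega:\nabla u(x)=0\}\cup\{x\in\partial\Omega:u(x)=0\}.
$$
On $\partial\Omega\setminus S(u)$ the normal derivative is non-zero and has the sign of $u$. Away from $S(u)$ the problem is therefore uniformly elliptic with smooth nonlinearities. By Schauder theory $u$ is smooth there, and convergence of solutions in $C^1$ improves there to local convergence of all derivatives.

\smallskip
(R3) If $w$ is $p$-harmonic in a planar domain, then $\partial_1w-i\partial_2w$ is quasiregular \cite{manfredi}. It is thus of the form $\Phi\circ\chi$, with $\Phi$ holomorphic and $\chi$ quasiconformal \cite[Chapter 5]{aim}. The multiplicity of a critical point is the order of the corresponding zero of $\Phi$. A quasiconformal homeomorphism of the plane and its inverse are locally H\"older continuous and have polynomial growth. Hence, if $w$ is $p$-harmonic in $\R^2$ with polynomial growth, $\Phi$ is a polynomial. In that case either $w$ is affine or $|\nabla w|\to\infty$ at infinity.

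\smallskip
We also need two versions of Sard's theorem.

\begin{thm}[{\cite[3.4.3]{federer}, \cite{soucek}}]\label{sard}
Let $g$ be a real function on an open subset of $\R^d$. If $g$ is smooth, its critical values form a set of Hausdorff dimension zero. If $g$ is real analytic, it takes only finitely many values at the critical points in any compact set.
\end{thm}

A {\it profile} is a non-constant $p$-harmonic function $U$ on $\R^2$, of polynomial growth, with $U(0)=0$ and with no critical point in $\R^2\setminus\{0\}$. We denote by $\mathcal P_N$ the set of profiles for which the origin has multiplicity $N$, where $N=0$ means $\nabla U(0)\neq0$. The next lemma is a global form of the expansions in \cite{aronsson,im}.

\begin{lem}\label{profiles}
There are numbers $1=\alpha_0<\alpha_1<\cdots\nearrow+\infty$ such that every $U\in\mathcal P_N$ is positively homogeneous of degree $\alpha_N$. Any two elements of $\mathcal P_N$ differ by a rotation and a positive factor.
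\end{lem}

\begin{proof}
By (R3), $\partial_1U-i\partial_2U$ is a constant multiple of $\chi^N$, with $\chi(0)=0$. If $N=0$, then $U$ is linear. Let $N\geq1$ and write $\xi=\nabla U(x)=e^s(\cos\theta,\sin\theta)$. Then $x\mapsto(s,\theta)$ is a homeomorphism of $\R^2\setminus\{0\}$ onto $\R\times(\R/2\pi N\mathbb Z)$.

This map is a diffeomorphism. Indeed, off the origin $U$ is analytic and ${\rm tr}(A(\nabla U)D^2U)=0$, so $\det D^2U(x_0)=0$ would force $D^2U(x_0)=0$. The first non-affine term of the Taylor series at $x_0$ would then have degree at least three and solve an elliptic equation with constant coefficients. Thus $\nabla U$ would not be injective near $x_0$.

The Legendre transform $U^*=x\cdot\xi-U$ satisfies $\nabla_\xi U^*=x$ and
\begin{equation}\label{hodo}
U^*_{ss}+(p-2)U^*_s+(p-1)U^*_{\theta\theta}=0.
\end{equation}
Separated solutions of \eqref{hodo} have the form $e^{\kappa s+ij\theta/N}$, with $\kappa^2+(p-2)\kappa=(p-1)j^2/N^2$. A root $\kappa>1$ exists exactly when $|j|>N$. It is unique and increases with $|j|$; call it $\kappa_j$. Now $U^*=o(e^s)$ as $s\to-\infty$, because $U^*$ and $\nabla_\xi U^*$ tend to zero, and $U^*$ grows at most exponentially as $s\to+\infty$. Expanding in Fourier series, we get
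$$
U^*=\sum_{j=N+1}^Je^{\kappa_js}\,{\rm Re}\big(c_je^{ij\theta/N}\big),\ \ \ c_J\neq0.
$$
For large $s$, the closed curve $\theta\mapsto x=e^{-s+i\theta}(U^*_s+iU^*_\theta)$ winds $N-J$ times around the origin. It is a simple curve, so $J=N+1$.

Hence $U=(\kappa_{N+1}-1)U^*$ is homogeneous in $x$ of degree $\alpha_N=\kappa_{N+1}/(\kappa_{N+1}-1)$, and it is determined by $c_{N+1}$. Rotations and positive factors change the argument and the modulus of $c_{N+1}$ arbitrarily. Finally, $\kappa_{N+1}$ decreases strictly to $1$ as $N\to\infty$.
\end{proof}

By the maximum principle a profile changes sign, so only finitely many rotations preserve it. For $U\in\mathcal P_N$ we set $L_U\phi:={\rm div}(A(\nabla U)\nabla\phi)$, and we denote by $\partial_\vartheta U$ the angular derivative. The functions $U$ and $\partial_\vartheta U$ are linearly independent solutions of $L_U\phi=0$ in $\R^2\setminus\{0\}$.

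\begin{lem}\label{linear}
For every $N$ there is $\delta=\delta_N>0$, with $2\delta<\min\{1,p-1\}$, such that the following holds for $U\in\mathcal P_N$ and $\alpha=\alpha_N$.
\begin{enumerate}[i)]
\item If $L_U\phi=0$ and $|\phi|\leq C|x|^\alpha\max\{|x|,|x|^{-1}\}^{2\delta}$ in $\R^2\setminus\{0\}$, then $\phi$ is a linear combination of $U$ and $\partial_\vartheta U$.
\item For every $\phi\in H^2(\R^2)$ with compact support in $\R^2\setminus\{0\}$,
$$
\int\frac{\phi^2}{|x|^{2\alpha+2\delta+2}}\,dx\leq C\int\frac{\big(|x|^2|\nabla U|^{2-p}L_U\phi\big)^2}{|x|^{2\alpha+2\delta+2}}\,dx.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\geq1$, $H=D^2U$ and $A=A(\nabla U)$. Since ${\rm tr}(AH)=0$, the Cayley--Hamilton theorem gives $HAH=-\det H\det A\,A^{-1}$. In the coordinates of the previous proof it follows that
$$
\int A\nabla\phi\cdot\nabla\phi\,dx=\int e^{(p-2)s}\big(\phi_s^2+(p-1)\phi_\theta^2\big)\,ds\,d\theta.
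$$
If $N=0$, a linear change of variables turns $L_U$ into a multiple of the Laplacian, and we use logarithmic polar coordinates. In both cases, after rescaling $s$ and $\theta$, dilations act as translations in $s$, the quantities $|x|$ and $e^s$ are comparable, and
$$
|x|^2|\nabla U|^{2-p}L_U=g(\theta)\big(\partial_s^2+q\,\partial_s+\partial_\theta^2\big).
$$
Here $\theta$ ranges over a circle, $g$ is smooth and positive, and $q$ is a constant.

The function $e^{\mu s+i\omega\theta}$ is a solution when $\mu^2+q\mu=\omega^2$. As $\omega$ runs over the frequencies of the circle, these roots $\mu$ form a discrete subset of $\R$. The number $\alpha$ is a simple root for exactly one pair $\pm\omega\neq0$, so the corresponding solutions are spanned by $U$ and $\partial_\vartheta U$. Choose $\delta$ so small that $[\alpha-2\delta,\alpha+2\delta]$ contains no other root. Then i) follows by expanding in Fourier series. On the line ${\rm Re}\,\mu=\alpha+\delta$ we have $|\mu^2+q\mu-\omega^2|\geq\delta^2$, so ii) follows from Plancherel's theorem.
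\end{proof}

\section{The singular points of an eigenfunction}\label{singular}

We first introduce coordinates near a point $a\in\overline\Omega$. If $a\in\Omega$, we set $\HH=\R^2$ and $\Lambda_a(x)=a+x$. If $a=\gamma(t)$, where $\gamma$ is a positively oriented arc length parametrization of $\partial\Omega$, we set $\HH=\{x_2>0\}$ and
$$
\Lambda_a(x)=\gamma(t+x_1)-x_2\,\nu(\gamma(t+x_1)).
$$
In both cases $D\Lambda_a(0)$ is a rotation.

A {\it nodal domain} of an eigenfunction $u$ is a connected component of $\{x\in\overline\Omega:u(x)\neq0\}$.

\begin{lem}\label{zeros}
An eigenfunction $u$ has finitely many zeros on $\partial\Omega$. If $\Omega$ is simply connected and $u$ has two nodal domains, it has exactly two zeros on $\partial\Omega$.
\end{lem}

\begin{proof}
If $D$ is a nodal domain, testing \eqref{weak} with $u1_D$ shows that $D$ meets $\partial\Omega$ and that $\mathcal R_p(u1_D)=\sigma$. Since the trace operator into $L^p(\partial\Omega)$ is compact, there are finitely many nodal domains.

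The function $u$ does not vanish on a boundary arc. Otherwise $\nabla u=0$ on that arc, so the holomorphic function in (R3), taken in a half-disk, would vanish on a boundary arc. Then $u$ would be constant.

Next, $u$ takes both signs near each boundary zero $a$. Otherwise the strong maximum principle and Hopf's lemma \cite{vazquez} would give $\frac{\partial u}{\partial\nu}(a)\neq0$, contrary to the boundary condition. Thus $a$ lies in the closure of a positive and of a negative nodal domain.

Let $\Gamma$ be a component of $\partial\Omega$. Suppose that a nodal domain $D$, say a positive one, contains points $b_1,\dots,b_m$, $m\geq2$, in cyclic order on $\Gamma$ and in different components of $\Gamma\cap\{u\neq0\}$. Choose a zero $a_i\in\Gamma$ between $b_i$ and $b_{i+1}$ (indices modulo $m$), and a negative nodal domain $D_i$ with $a_i\in\overline{D_i}$. Join $b_i$ to $b_{i+1}$ by a simple arc through $D\cap\Omega$. By the Jordan curve theorem, this arc separates $a_i$ from the other $a_j$ in $\overline\Omega$. Hence $D_1,\dots,D_m$ are distinct.

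It follows that $\Gamma\cap\{u\neq0\}$ has finitely many components, so the zeros are finite in number. If there are only two nodal domains, each contains at most one of these components, which gives the last statement.
\end{proof}

\begin{lem}\label{finite}
The set $S(u)$ is finite. For each $a\in S(u)$ there are $c,B>0$ such that $\sup_{\Omega\cap B(a,r)}|u-u(a)|\geq cr^B$ for all small $r$.
\end{lem}

\begin{proof}
By \eqref{grad}, it is enough to bound $\sup_{\Omega\cap B(a,r)}|\nabla u|$ from below by a power of $r$. At an interior point this follows from (R3). Interior critical points are isolated, and they can accumulate only at boundary zeros. So let $a\in\partial\Omega$ be a zero of $u$.

The map $f=(\partial_1u-i\partial_2u)\circ\Lambda_a$ is quasiregular in a half-disk. Extend its Beltrami coefficient by zero to $\HH$, and then by reflection to the plane. Solving the Beltrami equation gives $f=\Phi\circ\chi$, where $\chi$ is a quasiconformal homeomorphism of the plane preserving $\HH$ and $0$. For small $\rho_0$, the function $\Phi$ is holomorphic in $B_{\rho_0}\cap\HH$ and continuous on the closure. By Lemma \ref{zeros} and (R2), $\frac{\partial u}{\partial\nu}$ has a strict constant sign on each side of $a$. Therefore, on each of the segments $[-\rho_0,0)$ and $(0,\rho_0]$, $\Phi$ has no zeros and its argument is bounded.

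Consider radii $\rho\le\rho_0$ such that $\Phi\neq0$ on the semicircle $\partial B_\rho\cap\HH$; we may assume that $\rho_0$ is one of them. Let $W(\rho)$ be the increment of $\arg\Phi$ along this semicircle, and let $n(\rho)$ be the number of zeros with $\rho<|\zeta|<\rho_0$. The argument principle gives
$$
W(\rho)=-2\pi n(\rho)+O(1)\ \ \ {\rm as\ }\rho\to0.
$$
The Cauchy--Riemann equations give
$$
m(\rho):=\int_0^\pi\log|\Phi(\rho e^{it})|\,dt=m(\rho_0)-\int_\rho^{\rho_0}W(r)\,\frac{dr}{r}.
$$
If $n(\rho)\to\infty$, then $m(\rho)\to+\infty$, which is impossible because $\Phi$ is bounded. So the critical points do not accumulate at $a$, and $W$ is bounded. Consequently $m(\rho)\geq C\log\rho-C$, and $\max_{|\zeta|=\rho}|\Phi|$ is at least a power of $\rho$. The H\"older continuity of $\chi^{-1}$ concludes the proof.
\end{proof}

We say that eigenpairs $(\sigma_k,u_k)$ {\it converge without splitting} to an eigenpair $(\sigma,u)$ if the following holds:
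\begin{itemize}
\item $\sigma_k\to\sigma$ and $u_k\to u$ in $C^1(\overline\Omega)$;
\item $S(u_k)$ and $S(u)$ have the same number of points, which can be labelled so that $a_{i,k}\to a_i$, with $a_{i,k}\in\partial\Omega$ if and only if $a_i\in\partial\Omega$.
\end{itemize}
A constant sequence is an example. For the rest of this section we fix such a sequence and singular points $a_k\to a$. We put
$$
v_k=u_k\circ\Lambda_{a_k}-u_k(a_k),\ \ \ M_k(r)=\sup_{B_r\cap\HH}|v_k|,
$$
and we define $v$ and $M$ in the same way from $u$ and $a$.

If $a\in\Omega$, we let $\mathcal Q_N=\mathcal P_N$. If $a\in\partial\Omega$, we let $\mathcal Q_N$ consist of the profiles in $\mathcal P_N$ which are even in $x_2$. By Lemma \ref{profiles} these form finitely many rays. On the axis $\{x_2=0\}$ minus the origin they satisfy $\partial_2U=0$ and, by Euler's identity, $U\neq0$. The elements of $\bigcup_N\mathcal Q_N$ are called {\it admissible}.

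\begin{lem}\label{blowup}
Suppose that $\rho_k\to0$, $R_k\to\infty$, and $M_k(R\rho_k)\leq CR^BM_k(\rho_k)$ for $1\leq R\leq R_k$. Then a subsequence of $v_k(\rho_k\,\cdot)/M_k(\rho_k)$ converges in $C^1_{\rm loc}(\overline\HH)$ to an admissible profile.
\end{lem}

\begin{proof}
By \eqref{grad} a subsequence converges to a $p$-harmonic function $w$ of polynomial growth, with $w(0)=0$ and $\sup_{B_1\cap\HH}|w|=1$. In the boundary case the rescaled eigenvalue is $\sigma_k\rho_k^{p-1}\to0$. So $w$ satisfies the Neumann condition, and its even extension is $p$-harmonic in $\R^2$.

In a fixed neighborhood of $a$, the only singular point of $u_k$ is $a_k$. Since critical points of $w$ have non-zero index, $w$ has none in $\HH\setminus\{0\}$. It remains to exclude, in the boundary case, critical points on the two half-axes. By symmetry we consider the positive one. Passing to a subsequence and changing signs if necessary, we may assume that $v_k>0$ and $\partial_2v_k<0$ on it, near the origin. Then $w\geq0$ on the whole positive half-axis.

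Take $0<t_1<t_2$ such that $(t_1,0)$ and $(t_2,0)$ are not critical for $w$. Let $n$ be the total multiplicity of the critical points between them. By reflection symmetry, $\arg\nabla w$ changes by $-\pi n$ along the upper semicircle with diameter $[t_1,t_2]$. For large $k$, the gradient of $v_k(\rho_k\,\cdot)$ has no zeros in the closed half-disk. Along the diameter it stays in an open half-plane, so its argument changes by less than $\pi$. Hence $n\leq1$.

Thus the positive half-axis contains at most one critical point, and $\partial_1w$ changes sign at such a point. If it exists, then $\partial_1w>0$ before it, since $w(0)=0$ and $w\geq0$, and so $\partial_1w<0$ after it. By (R3) we then have $\partial_1w(t,0)\to-\infty$ as $t\to+\infty$, which contradicts $w\geq0$.
\end{proof}

To write the problem in curved coordinates, given a diffeomorphism $\Lambda$, let $\nabla^\Lambda=(D\Lambda)^{-T}\nabla$ and let $\nu^\Lambda$ be the unit vector in the direction of $(D\Lambda)^{-T}\nu$. We set
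\begin{equation}\label{operator}
\N(\Lambda,\lambda,w):=\Big(\nabla^\Lambda\cdot F(\nabla^\Lambda w),\ \ F(\nabla^\Lambda w)\cdot\nu^\Lambda-\lambda|w|^{p-2}w\Big).
\end{equation}
The second component is evaluated on $\partial\HH$ or $\partial\Omega$, with $\nu$ the corresponding outer normal, and is omitted when $\HH=\R^2$. The equation $\N=0$ is \eqref{pLap} for $w\circ\Lambda^{-1}$, with eigenvalue $\lambda$. Every admissible profile satisfies $\N(\id,0,U)=0$. We also set
$$
\A:=\{\tfrac12<|x|<2\}\cap\HH,\ \ \ \Lambda_{a,j}(x):=2^jD\Lambda_a(0)^{-1}\big(\Lambda_a(2^{-j}x)-a\big).
$$
By Taylor's formula, $2^j(\Lambda_{a,j}-\id)$ is bounded with all derivatives on bounded sets, uniformly in $a$ and in large $j$.

\begin{prop}\label{expansion}
There are $N\geq0$, $U\in\mathcal Q_N$ and $C,r_0>0$ such that, with $\alpha=\alpha_N$ and $\delta=\delta_N$,
\begin{equation}\label{exp}
|D^m(v-U)(x)|\leq C|x|^{\alpha+2\delta-m}\ \ \ {\rm for\ }x\in B_{r_0}\cap\HH,\ 0<|x|,\ 0\leq m\leq3.
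\end{equation}
For large $k$ the same estimate holds for $v_k-U_k$, with $C,r_0$ independent of $k$, where $U_k\in\mathcal Q_N$ and $U_k\to U$.
\end{prop}

\begin{proof}
{\bf Step 1. Closeness to profiles at all scales.} By Lemma \ref{finite}, $r^{-B}M(r)\to\infty$ as $r\to0$ for some $B$. Fix a small $r_1$. We can choose $r_k\to0$ so that $r_k$ maximizes $r^{-B}M(r)$ on $[r_k,r_1]$. Lemma \ref{blowup}, applied to the constant sequence, shows that a subsequence of $v(r_k\,\cdot)/M(r_k)$ converges to an element of some $\mathcal Q_N$. This defines $N$.

Let $d(r)$ be the uniform distance on $B_1\cap\HH$ from $v(r\,\cdot)/M(r)$ to $\{V\in\mathcal Q_N:\sup_{B_1}|V|=1\}$, and define $d_k(r)$ likewise. These are continuous functions of $r$. Take any $\varepsilon>0$ smaller than $2^{-\alpha-1}$ and than all the numbers $|2^{-\alpha}-2^{-\alpha_{N'}}|$, $N'\neq N$. Comparing suprema on $B_{1/2}$ yields two facts:
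\begin{enumerate}[a)]
\item no normalized admissible profile has distance exactly $\varepsilon$ from the above set;
\item if $d(r)\leq\varepsilon$, then $M(r)\leq2^{\alpha+1}M(r/2)$, and likewise for $d_k$ and $M_k$.
\end{enumerate}
Suppose that $d\geq\varepsilon$ at arbitrarily small radii. Since $d(r_k)\to0$, there is a largest $\rho_k<r_k$ with $d(\rho_k)=\varepsilon$. By b) on $[\rho_k,r_k]$, and by the choice of $r_k$ on $[r_k,r_1]$, Lemma \ref{blowup} applies at the scales $\rho_k$. Its conclusion contradicts a). Hence $d(r)\to0$ as $r\to0$.

Now take $r_2$ with $d<\varepsilon$ on $(0,r_2]$. We have $d_k\to d$ locally uniformly on this interval. If $d_k$ took the value $\varepsilon$ in it for infinitely many $k$, the largest such radii would tend to zero, and b) and Lemma \ref{blowup} would again contradict a). So $d_k<\varepsilon$ on $(0,r_2]$ for large $k$.

Put $v_{k,j}(x)=2^{j\alpha}v_k(2^{-j}x)$, and let $\|\cdot\|$ be the norm of $L^2(\A)$. Using b) and Lemma \ref{blowup} once more, we obtain:
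\begin{equation}\label{close}
\begin{gathered}
\text{as $k,j\to\infty$, the functions $v_{k,j}/\|v_{k,j}\|$ are precompact}\\
\text{in $C^1_{\rm loc}(\overline\HH)$, and all their limits belong to $\mathcal Q_N$.}
\end{gathered}
\end{equation}
By (R2), the convergence is smooth away from the origin.

{\bf Step 2. The rate.} For $k$ large and $j\geq j_1$, with $j_1$ large, let $U_{k,j}$ be a point of $\mathcal Q_N$ nearest to $v_{k,j}$ in $L^2(\A)$, and set
$$
e_k(j)=\frac{\|v_{k,j}-U_{k,j}\|}{\|v_{k,j}\|}.
$$
By \eqref{close}, $e_k(j)\to0$ as $k,j\to\infty$. Consecutive dyadic annuli overlap and profiles are homogeneous, so
\begin{equation}\label{overlap}
\|U_{k,j+1}-U_{k,j}\|\leq C\big(e_k(j)+e_k(j+1)\big)\|U_{k,j}\|.
\end{equation}
Subtract $\N(\id,0,U_{k,j})=0$ from $\N(\Lambda_{a_k,j},2^{-j(p-1)}\sigma_k,v_{k,j})=0$. On each fixed annulus, for $k$ and $j$ large, this gives a linear elliptic problem for $(v_{k,j}-U_{k,j})/\|v_{k,j}\|$, with an oblique boundary condition on $\partial\HH$. Its right-hand sides are $O(2^{-j\min\{1,p-1\}})$ with all derivatives. Along a subsequence in \eqref{close} with limit $V$, its coefficients converge smoothly to those of $L_V$ with the Neumann condition.

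We claim that
\begin{equation}\label{rate}
e_k(j)\leq C2^{-2\delta j}\ \ \ \text{for all large $k$ and all $j\geq j_1$.}
\end{equation}
Otherwise, along a subsequence, there are $i_k\geq j_1$ with $2^{2\delta i_k}e_k(i_k)\to\infty$. Let $j_k$ maximize $e_k(j)2^{-2\delta|j-i_k|}$ over $j\geq j_1$. Then
$$
e_k(j)\leq2^{2\delta|j-j_k|}e_k(j_k)\ \ {\rm for\ }j\geq j_1,\ \ \ \ 2^{2\delta j_k}e_k(j_k)\geq2^{2\delta i_k}e_k(i_k)\to\infty.
$$
In particular $j_k\to\infty$. Consider
$$
\phi_k=\frac{v_{k,j_k}-U_{k,j_k}}{e_k(j_k)\|v_{k,j_k}\|}.
$$
By \eqref{overlap}, for each $m\in\mathbb Z$ we have
$$
\limsup_{k\to\infty}\|2^{m\alpha}\phi_k(2^{-m}\,\cdot)\|\leq C2^{2\delta|m|},
$$
with $C$ independent of $m$. The right-hand sides of the linear problem for $\phi_k$ tend to zero, since $2\delta<\min\{1,p-1\}$. By elliptic estimates, a subsequence converges locally uniformly in $\overline\HH\setminus\{0\}$ to a solution of $L_V\phi=0$, with $V\in\mathcal Q_N$ and $\|\phi\|=1$. In the boundary case $\partial_2\phi=0$ on the axis, and we extend $\phi$ evenly.

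The function $\phi$ satisfies the bound in Lemma \ref{linear} i), so it is a combination of $V$ and $\partial_\vartheta V$. In the boundary case it is a multiple of $V$, because $\partial_\vartheta V$ is odd. In both cases $\phi$ is tangent to $\mathcal Q_N$ at $V$. But $\phi_k$ is orthogonal in $L^2(\A)$ to the tangent space at the nearest point $U_{k,j_k}$. Hence $\phi=0$, a contradiction which proves \eqref{rate}.

{\bf Step 3. Conclusion.} For a fixed large $j$, the norms $\|U_{k,j}\|$ are bounded away from zero and infinity, uniformly in large $k$. By \eqref{overlap} and \eqref{rate}, $U_{k,j}$ converges as $j\to\infty$ to some $U_k\in\mathcal Q_N$, and
$$
\|v_{k,j}-U_k\|\leq C2^{-2\delta j}.
$$
Elliptic estimates for the linear problem satisfied by $v_{k,j}-U_k$ give the same bound in $C^3(\overline\A)$. This is \eqref{exp} for $v_k-U_k$. The constant sequence gives $U$ and \eqref{exp} for $v$. Letting $k\to\infty$ with $j$ fixed, we find $\limsup_k\|U_k-U\|\leq C2^{-2\delta j}$ for every large $j$. Thus $U_k\to U$.
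\end{proof}

\section{Proof of the main result}\label{proofs}

Theorem \ref{main} will follow from a local statement.

\begin{prop}\label{local}
Let $(\sigma,u)$ be an eigenpair. There is a set $Z\subset\R$ of Hausdorff dimension zero such that, whenever eigenpairs $(\sigma_k,u_k)$ converge to $(\sigma,u)$ without splitting, $\sigma_k\in Z$ for all large $k$. If $\partial\Omega$ is real analytic, one can take $Z=\{\sigma\}$.
\end{prop}

\begin{proof}
In this proof a map between open subsets of Banach spaces is called {\it regular} if it is smooth, when $\partial\Omega$ is smooth, and real analytic, when $\partial\Omega$ is real analytic. For the calculus of analytic maps we refer to \cite{bt}.

Let $S(u)=\{a_1,\dots,a_l\}$. We write $\Lambda_i=\Lambda_{a_i}$ and $\A_i$ for the chart and the annulus at $a_i$. We let $U_i$ be the profile given by Proposition \ref{expansion}, and from now on $\alpha_i,\delta_i$ denote the two exponents attached to it.

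{\bf Step 1. The unknowns.} If $a_i\in\Omega$, let $\tau_{b_i}$ be the rigid motion with rotation angle and translation vector given by $b_i\in\R^3$. If $a_i\in\partial\Omega$, let $\tau_{b_i}(x)=x+(b_i,0)$, with $b_i\in\R$. Fix a smooth function $\eta$ with small support which equals $1$ near the origin. For small $b=(b_1,\dots,b_l)$, let $\Psi_b$ be the diffeomorphism of $\overline\Omega$ which equals
$$
\Lambda_i\circ\big(\id+\eta\,(\tau_{b_i}-\id)\big)\circ\Lambda_i^{-1}
$$
near $a_i$, and the identity elsewhere. The map $b\mapsto\Psi_b\in C^4(\overline\Omega;\R^2)$ is regular. Near the origin, $\Psi_b\circ\Lambda_i$ is a rigid motion if $a_i\in\Omega$, and it equals $\Lambda_{\Psi_b(a_i)}$ if $a_i\in\partial\Omega$.

Fix a large $j_0$, and let $\Omega_0=\Omega\setminus\bigcup_i\Lambda_i(\overline B_{2^{-j_0}})$. For $\varphi\in H^3_{\rm loc}(\overline\Omega\setminus S(u))$ and $j\geq j_0$ put
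$$
\varphi_{ij}(x)=2^{j(\alpha_i+\delta_i)}\varphi\big(\Lambda_i(2^{-j}x)\big),\ \ \ x\in\A_i.
$$
Let $X$ be the Hilbert space defined by the norm
$$
\|\varphi\|_X^2=\|\varphi\|^2_{H^3(\Omega_0)}+\sum_{i=1}^l\sum_{j\geq j_0}\|\varphi_{ij}\|^2_{H^3(\A_i)}.
$$
Since $H^3\subset C^1$ in the plane and $\alpha_i\geq1$, $X$ embeds in $W^{1,\infty}(\Omega)$.

Our unknown is $z=(\lambda,b,h,c,\varphi)$, where $\lambda\in\R$, $h,c\in\R^l$, $\varphi\in X$, and $h_i=0$ whenever $a_i\in\partial\Omega$. It ranges over a Hilbert space $\mathcal X$, the product of $X$ and a finite-dimensional space. We associate with $z$ the functions
$$
w_z=\varphi+\sum_{i=1}^l\big(\eta\,(h_i+c_iU_i)\big)\circ\Lambda_i^{-1},\ \ \ u_z=w_z\circ\Psi_b^{-1}.
$$
By \eqref{exp}, $u=u_{z_0}$ for a point $z_0$ with $\lambda=\sigma$, $b=0$, $h_i=u(a_i)$ and $c_i=1$.

{\bf Step 2. The equation is regular.} For $O=\Omega_0$ or $O=\A_i$, let $Y(O)$ be the product of $H^1(O)$ and of $H^{3/2}$ on the part of $\partial O$ which corresponds to $\partial\Omega$. Let $Y$ be the Hilbert direct sum of $Y(\Omega_0)$ and of one copy of $Y(\A_i)$ for each pair $(i,j)$ with $j\geq j_0$. Define $\G=(\G_0,(\G_{ij}))$ by
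\begin{align*}
\G_0(z)&=\N(\Psi_b,\lambda,w_z)|_{\Omega_0},\\
\G_{ij}(z)&=2^{j\delta_i}\,\N\big(\Lambda^b_{ij},\ 2^{-j(p-1)}\lambda,\ c_iU_i+2^{-j\delta_i}\varphi_{ij}\big),
\end{align*}
where $\Lambda^b_{ij}=\Lambda_{\Psi_b(a_i),j}$. By scaling and by invariance under rigid motions, $\G(z)=0$ whenever $(\lambda,u_z)$ is an eigenpair.

We claim that $\G$ is a regular map from a neighborhood of $z_0$ into $Y$. The space $H^2$ of a planar Lipschitz domain and the space $H^{3/2}$ of a curve are Banach algebras of continuous functions. The functions $F(\xi)$ and $|t|^{p-2}t$ are analytic away from zero. On $\overline{\A_i}$ we have $\nabla U_i\neq0$, and $U_i\neq0$ on the boundary segments. Therefore
$$
\N:C^4(\overline{\A_i};\R^2)\times\R\times H^3(\A_i)\to Y(\A_i)
$$
is analytic near $(\id,0,U_i)$, with a bounded holomorphic extension to a complex ball around that point. For the same reason $\G_0$ is regular.

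If $j_0$ is large and $z$ is near $z_0$, the argument of $\N$ in $\G_{ij}$ lies in a smaller concentric ball, for all $j\geq j_0$. Since $\N(\id,0,c_iU_i)=0$, we have
\begin{equation}\label{factor}
\G_{ij}(z)=Q_{ij}(z)\Big[2^{j\delta_i}(\Lambda^b_{ij}-\id),\ 2^{j(\delta_i-p+1)}\lambda,\ \varphi_{ij}\Big],
\end{equation}
where $Q_{ij}(z)$ is the average of $D\N$ over the segment from $(\id,0,c_iU_i)$ to that argument.

The maps $b\mapsto2^j(\Lambda_{ij}^b-\id)$ are regular uniformly in $j$. By this we mean that each derivative is bounded independently of $j$ and that, in the analytic case, they extend to uniformly bounded holomorphic maps on a fixed complex neighborhood. The same is then true of the maps $Q_{ij}$. Since $\delta_i<\min\{1,p-1\}$, the bracket in \eqref{factor} is a square summable sequence in $j$ which depends regularly on $z$. This proves the claim.

The function $g(z):=\mathcal R_p(u_z)$ is regular as well. Indeed, change variables by $\Psi_b$ and split $\Omega\setminus\Omega_0$ into dyadic annuli. The numerator and the denominator become a regular term plus series of uniformly regular terms, with the summable weights $2^{-j((\alpha_i-1)p+2)}$ and $2^{-j(\alpha_ip+1)}$ respectively.

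{\bf Step 3. The linearization has finite-dimensional kernel and closed range.} It suffices to prove this for $T=D_\varphi\G(z_0)$, since the other variables are finite in number. We have $(T\varphi)_{ij}=T_{ij}\varphi_{ij}$, where, as $j\to\infty$, the operators $T_{ij}$ converge in norm to
$$
T_i\phi=\big(L_{U_i}\phi,\ -|\nabla U_i|^{p-2}\partial_2\phi\big).
$$
We first show that, if $\varphi\in X$ is supported close to $a_i$, then
\begin{equation}\label{model}
\|\varphi\|_X^2\leq C\sum_j\|T_i\varphi_{ij}\|^2_{Y(\A_i)}.
\end{equation}
By density we may assume that $\varphi$ vanishes near $a_i$. Local elliptic estimates on overlapping annuli bound $\|\varphi\|_X^2$ by the right-hand side of \eqref{model} plus $C\sum_j\|\varphi_{ij}\|^2_{L^2}$. For an interior point, the last sum is controlled by Lemma \ref{linear} ii).

For a boundary point, use the trace theorem and a dyadic partition of unity to find $\psi\in X$, vanishing near $a_i$, with the same normal derivative as $\varphi$ and with $\|\psi\|_X^2$ bounded by the right-hand side of \eqref{model}. The even extension of $(\varphi-\psi)\circ\Lambda_i$ is in $H^2$, and Lemma \ref{linear} ii) applies to it. This proves \eqref{model}.

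Since $T_{ij}\to T_i$, it follows that $\|\varphi\|_X\leq C\|T\varphi\|_Y$ for $\varphi$ supported in a sufficiently small neighborhood of $a_i$. Away from $S(u)$, $T$ is an elliptic operator with an oblique boundary condition and smooth coefficients. A partition of unity now gives
$$
\|\varphi\|_X\leq C\big(\|T\varphi\|_Y+\|\varphi\|_{H^2(\Omega_1)}\big),\ \ \ \forall\varphi\in X,
$$
where $\Omega_1$ is obtained from $\Omega$ by removing small neighborhoods of the points $a_i$. The restriction $X\to H^2(\Omega_1)$ is compact, and the assertion follows.

Let $P$ be the orthogonal projection of $Y$ onto the range of $D\G(z_0)$. By the implicit function theorem,
$$
\mathcal M:=\{z:P\G(z)=0\}
$$
is, near $z_0$, a regular submanifold of $\mathcal X$ of finite dimension. It contains all the zeros of $\G$ near $z_0$.

{\bf Step 4. Eigenpairs are critical points of $g$.} Let $z$ be near $z_0$, and suppose that $(\lambda,\tilde u)$ is an eigenpair, where $\tilde u=u_z$. Then $g(z)=\lambda$. The function $g$ does not depend on the variable $\lambda$. Its derivatives in $h$, $c$ and $\varphi$ vanish by \eqref{weak}, because $u_z\in W^{1,p}(\Omega)$ depends linearly on these variables. Each derivative in $b$ is a multiple of
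$$
I(V)=\int_\Omega\Big(|\nabla\tilde u|^p\,{\rm div}V-p\,F(\nabla\tilde u)\cdot DV\,\nabla\tilde u\Big)dx-\lambda\int_{\partial\Omega}|\tilde u|^p\,{\rm div}_{\partial\Omega}V\,d\ell,
$$
for a smooth vector field $V$ tangent to $\partial\Omega$. If $V$ vanishes near the finite set $S(\tilde u)$, then $\tilde u$ is smooth on its support, and $I(V)=0$ is \eqref{weak} tested with $V\cdot\nabla\tilde u$. In general, cut off $V$ in balls of radius $r$ around the points of $S(\tilde u)$. Since $\nabla\tilde u$ is bounded and $\tilde u$ vanishes at the boundary singular points, this changes the first integral by $O(r)$ and the second by $O(r^p)$. Hence $I(V)=0$ and $Dg(z)=0$.

Thus $z\in\mathcal M$, and $\lambda$ is a critical value of $g|_{\mathcal M}$. Let $Z$ be the set of values of $g|_{\mathcal M}$ at its critical points in a small neighborhood of $z_0$. By Theorem \ref{sard}, $Z$ has Hausdorff dimension zero. In the analytic case $Z$ is finite, and it reduces to $\{\sigma\}$ when the neighborhood is small enough.

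{\bf Step 5. Convergence in the chart.} Let $(\sigma_k,u_k)\to(\sigma,u)$ without splitting. Proposition \ref{expansion} provides profiles $U_{i,k}\to U_i$ at the singular points $a_{i,k}\to a_i$. By Lemma \ref{profiles}, we can choose $b_k\to0$ and $c_{i,k}\to1$ so that $\Psi_{b_k}(a_i)=a_{i,k}$ and so that the leading term of $u_k\circ\Psi_{b_k}\circ\Lambda_i-u_k(a_{i,k})$ is $c_{i,k}U_i$. With $h_{i,k}=u_k(a_{i,k})$, define $\varphi_k$ by requiring that $u_k=u_{z_k}$, where $z_k=(\sigma_k,b_k,h_k,c_k,\varphi_k)$.

The uniform estimate \eqref{exp} gives
$$
\|(\varphi_k)_{ij}\|_{H^3(\A_i)}\leq C2^{-j\delta_i}
$$
for large $j$, with $C$ independent of $k$. By (R2), $\varphi_k$ converges in $C^3$ on compact subsets of $\overline\Omega\setminus S(u)$ to the last component of $z_0$. By dominated convergence, $z_k\to z_0$ in $\mathcal X$. Step 4 then shows that $\sigma_k\in Z$ for large $k$.
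\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The spectrum is closed by (R1). For integers $m,m'\geq0$, let $\mathcal E_{m,m'}$ be the set of tuples $(\sigma,u,a_1,\dots,a_{m+m'})$ such that $(\sigma,u)$ is an eigenpair, $a_1,\dots,a_m$ are its distinct interior singular points, and the remaining $a_i$ are its distinct boundary singular points. By Lemma \ref{finite}, every positive eigenvalue occurs in one of these countably many sets.

We regard $\mathcal E_{m,m'}$ as a subspace of the separable metric space $\R\times C^1(\overline\Omega)\times\overline\Omega^{\,m+m'}$. A sequence which converges in $\mathcal E_{m,m'}$ converges without splitting. By Proposition \ref{local}, each point of $\mathcal E_{m,m'}$ therefore has a neighborhood on which the eigenvalue ranges over a set of Hausdorff dimension zero, and is constant if $\partial\Omega$ is analytic. By the Lindel\"of property, countably many of these neighborhoods cover $\mathcal E_{m,m'}$. Both statements follow.
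\end{proof}

\section{Isolated eigenvalues}\label{iso}

\begin{proof}[Proof of Theorem \ref{isolated}]
i) Let $\sigma_k\to\sigma$ be positive eigenvalues different from $\sigma$. By (R1), a subsequence of normalized eigenfunctions $u_k$ converges in $C^1(\overline\Omega)$ to a non-zero solution $u$ of \eqref{pLap}. Each $u_k$ has a zero, so $u$ is not constant and $\sigma>0$.

Suppose that $u$ has no critical point on $\partial\Omega$, and that its interior critical points have multiplicity one. At a boundary zero of $u$ the normal derivative vanishes, so the tangential derivative does not. Near that point, for large $k$, $u_k$ has exactly one boundary zero and no critical point. Near an interior critical point of $u$, the critical points of $u_k$ have total multiplicity one, so there is exactly one. Elsewhere $u_k$ has no singular points. The convergence is thus without splitting, and Proposition \ref{local} gives $\sigma_k=\sigma$ for large $k$, a contradiction.

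ii) By i), it suffices to show that an eigenfunction $u$ associated with $\sigma_{p,2}$ has no critical point in $\overline\Omega$.

We first recall the standard argument showing that $u$ has exactly two nodal domains. It has at least two, since it changes sign. Suppose that there are three, $D_1,D_2,D_3$. The normalized linear combinations of $u1_{D_1}$ and $u1_{D_2}$ form a set $E\in\Gamma_2$ (cf.\ \cite[Lemma 2.1]{provenzano}), on which $\mathcal R_p=\sigma_{p,2}$. This set contains a critical point of $\mathcal R_p$. Otherwise a small odd deformation along a pseudo-gradient field would lower the maximum of $\mathcal R_p$, contrary to \eqref{minmax}. We obtain an eigenfunction which vanishes on $D_3$, and this is impossible by (R3).

By Lemma \ref{zeros}, $u$ has exactly two boundary zeros $a_1,a_2$. Let $N_1,N_2\geq0$ be the multiplicities of their profiles, and let $N_0$ be the total multiplicity of the interior critical points. Remove from $\Omega$ two half-disks of small radius centered at $a_1$ and $a_2$. Along the positively oriented boundary of the remaining region, $\arg\nabla u$ changes by $-2\pi N_0$.

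We estimate the same increment piece by piece, as the radius tends to zero. The semicircle around $a_i$ is traversed clockwise, and by \eqref{exp} it contributes $\pi N_i+o(1)$. On each of the two arcs of $\partial\Omega$ the normal derivative has constant sign, so the angle between $\nabla u$ and $\nu$ changes by at most $\pi$. Along the two arcs together, $\nu$ turns by $2\pi+o(1)$. Hence
$$
-2\pi N_0\geq\pi(N_1+N_2)+2\pi-2\pi,
$$
and $N_0=N_1=N_2=0$. So $u$ has no interior critical point, and its profiles at $a_1,a_2$ are non-zero linear functions. Together with (R2), this shows that $\nabla u\neq0$ on $\overline\Omega$.
\end{proof}

\end{document}
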